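\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\overline{\mathbb B}_\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
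\newcommand{\cS}{\mathcal S}

\title[Hyperbolic Balls via Closed $\mu$-Bubbles]
{Scalar--Mean Rigidity for Hyperbolic Balls\\ via Closed $\mu$-Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of scalar--mean rigidity for hyperbolic balls, without
a spin assumption, in dimensions $2\leq n\leq7$.  A weight supported near the
boundary turns the mean curvature hypothesis into an interior inequality,
which is then tested at one point cut out by $n$ closed $\mu$-bubbles.  The
proof does not use the Jang equation, capillary hypersurfaces, or the
Euclidean rigidity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Llarull \cite{Llarull}, a $1$-Lipschitz map of nonzero degree
from a closed connected spin $n$-manifold with $R_g\geq n(n-1)$ to the unit
sphere $\bS^n$ is an isometry.  In the version for fill-ins, the map is given
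only on the boundary, and the mean curvature enters.  The Euclidean statement
is that the conditions $R_g\geq0$ and $H_{\partial M}\geq n-1$, together with
a $1$-Lipschitz map $\partial M\to\bS^{n-1}$ of nonzero degree, single out the
unit ball.  Without a spin assumption this was proved by Wang--Wang--Zhu
\cite{WWZ} for $n\leq4$ and by Wang--Wang--Xie--Zhu \cite{WWXZ} in general.
Both proofs descend in dimension along capillary hypersurfaces.

Gromov \cite[Section~3.5]{Gromov} asked for the analogous statement about the
closed ball $\Ball\subset\bH^n$ of radius $\rho$.  Its boundary sphere
$\bS^{n-1}(\sinh\rho)$ has mean curvature $(n-1)\coth\rho$.  For spin
manifolds, see Chai--Wan \cite{ChaiWan}, Brendle--Tsiamis--Wang \cite{BTW},
and Ammann--Lockman \cite{AL}.  The spin assumption was removed by Lu
\cite[Theorem~1.1]{Lu} for $2\leq n\leq5$ and, independently, by Jiang--Wang
\cite{JW} for all $n\geq3$.  For $n\geq3$, both papers solve the Jang
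equation, deal with the possible blow-up of the solution, and then apply the
capillary theory of the Euclidean problem to the graph.

The purpose of this paper is to prove Lu's theorem directly.  The argument
also covers dimensions six and seven.

\begin{theo}\label{thm:main}
Let $2\leq n\leq7$ and $\rho>0$.  Consider a smooth compact connected
oriented Riemannian manifold $(M^n,g)$ whose boundary is nonempty and
connected, and for which
\[
 R_g\geq-n(n-1),\qquad H_{\partial M}\geq(n-1)\coth\rho.
\]
Then every smooth $1$-Lipschitz map $f:\partial M\to\bS^{n-1}(\sinh\rho)$ of
nonzero degree is the restriction of an isometry
$\widetilde f:(M,g)\to\Ball$.
\end{theo}

The hyperspherical radius $\Rad(\partial M)$ is the supremum of all $r$ for
which $\partial M$ has a $1$-Lipschitz map of nonzero degree to
$\bS^{n-1}(r)$.  As in \cite{Lu}, the theorem gives the following bound.

\begin{coro}\label{cor:radius}
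Let $M^n$, $2\leq n\leq7$, be compact, connected, and oriented, with nonempty
connected boundary.  If $R_g\geq-n(n-1)$, then
\[
 \inf_{\partial M}H_{\partial M}\leq(n-1)\sqrt{1+\Rad(\partial M)^{-2}}.
\]
\end{coro}

Apart from linear elliptic theory, the only analytic input is the existence
of smooth closed $\mu$-bubbles, recalled as Theorem~A below.  This is the
sole source of the restriction $n\leq7$.  We do not treat the higher
dimensions reached in \cite{JW}, nor the Listing-type and ball--torus
theorems of \cite{Lu}.

\medskip
\noindent\textbf{Idea of the proof.}
Take a weight $e^\phi$ and a map $V:M\to\R^n$.  We cut $M$ down to a finite
set by $n$ successive $\mu$-bubbles, whose weighted mean curvatures are the
components of $V$, up to barrier terms.  At a point of the final set, the $n$
unit normals are orthonormal.  The $n$ stability inequalities therefore add
up to an upper bound for
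\[
 \cE=R_g-2\Delta\phi-|\nabla\phi|^2+|V|^2-2|\md V|_{\tr},
\]
where $|\cdot|_{\tr}$ is the trace norm.

Now let $N:\partial M\to\bS^{n-1}$, let $t$ be the distance to $\partial M$,
and choose
\[
 \nabla\phi=\lambda(t)\nabla t,\qquad V=(n-1)e_n+\lambda(t)N,
\]
where $\lambda$ falls from a large value to zero across a collar.  In $\cE$,
the terms in $\lambda'$ and $\lambda^2$ cancel.  On the boundary, the
coefficient of $2\lambda$ is
\begin{equation}\label{eq:intro}
 H_{\partial M}+(n-1)\langle N,e_n\rangle-|\md N|_{\tr}.
\end{equation}
It follows that \eqref{eq:intro} and $R_g+n(n-1)$ cannot both be positive
everywhere if $\deg N\neq0$.

Under the hypotheses of Theorem~\ref{thm:main}, a M\"obius transformation of
$f/\sinh\rho$ makes \eqref{eq:intro} nonnegative.  Since no deformation of
$g$ can make both inequalities strict, $M$ carries a static potential.  There
is one for each choice of the direction $e_n$, and linear combinations of
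these potentials are the coordinates of $\widetilde f$ in the hyperboloid
model.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:prelim} collects standard formulas.
Section~\ref{sec:comparison} proves the comparison result for
\eqref{eq:intro}, and Section~\ref{sec:rigidity} deduces
Theorem~\ref{thm:main} and Corollary~\ref{cor:radius}.

\medskip
\noindent\textbf{Related work.}
The descent in Lemma~\ref{lem:descent} is that of Schoen--Yau \cite{SY}, in
the form used by Gromov \cite{Gromov} for the cube inequality.  The closest
version is Bi's \cite{Bi}, which also uses weights and prescribed mean
curvatures that blow up, and which ends in dimension one.  Our change is to
keep the $n$ normal derivatives together, so that the trace norm appears.
This imitates a Callias operator with a Clifford-valued potential, as in
Wang--Xie--Yu \cite{WXY}.  Trace norm boundary conditions come from Brendle
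\cite{Brendle} and \cite{WWZ}.  The term $(n-1)\langle N,e_n\rangle$ is
familiar from the upper half-space model, and it appears in the spinorial
work of Chai--Wan \cite{ChaiWan}.  Hypersurfaces modelled on horospheres were
used by Andersson--Cai--Galloway \cite{ACG}, and capillary ones by Chai--Wang
\cite{ChaiWang}.  Trading mean curvature for scalar curvature in a collar
goes back to Gromov--Lawson \cite{GL}.  Static potentials as obstructions to
raising scalar curvature go back to Fischer--Marsden \cite{FM}.  The step
that appears to be new is the choice of $(\phi,V)$ above, which removes every
boundary condition from the variational problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m=n-1$.  A hypersurface with unit normal $\nu$ has second
fundamental form $A=\nabla\nu$ and mean curvature $H=\tr A$.  On the boundary
of a domain, $\nu$ points outward.  For a linear map $L$ of Euclidean spaces,
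$|L|$ is the operator norm and $|L|_{\tr}$ is the sum of the singular values.
The latter is a norm, and
\begin{equation}\label{eq:trace}
 \Big|\sum_j\langle Lv_j,w_j\rangle\Big|\leq|L|_{\tr}
 \qquad\text{for orthonormal bases }(v_j),\ (w_j).
\end{equation}

\medskip
\noindent\textbf{Weighted $\mu$-bubbles.}
For a function $\phi$ on a Riemannian manifold $Y$, put
\[
 R_Y^\phi=R_Y-2\Delta_Y\phi-|\nabla_Y\phi|^2.
\]
This is zero if $\dim Y=0$.

\begin{theoremA}[{\cite[Proposition~2.1]{Zhu}, \cite[Proposition~12]{CL}}]
Let $W$ be a compact connected Riemannian manifold with $2\leq\dim W\leq7$,
whose boundary components are divided into two nonempty sets $\partial_\pm W$.
Let $\phi\in C^\infty(W)$, and let $h$ be smooth in the interior of $W$ with
$h\to\pm\infty$ at $\partial_\pm W$.  Fix a smooth domain $\Omega_0$ that
contains a neighborhood of $\partial_+W$ and misses a neighborhood of
$\partial_-W$.  Among the sets of finite perimeter that agree with $\Omega_0$
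near $\partial W$, the functional
\[
 \Omega\longmapsto\int_{\partial^*\Omega\setminus\partial W}e^\phi
 -\int_W(\mathbf 1_\Omega-\mathbf 1_{\Omega_0})\,h\,e^\phi
\]
has a minimizer with smooth boundary.
\end{theoremA}

\begin{lemm}\label{lem:bubble}
Let $Y$ be a closed Riemannian manifold, possibly disconnected, with
$1\leq\dim Y\leq7$.  Let $\phi,x\in C^\infty(Y)$, let $b>0$ be such that
$\pm b$ are regular values of $x$, and let $h$ be smooth on $\{|x|<b\}$ with
$h\to\pm\infty$ as $x\to\pm b$.  Then there are a smooth domain $\Omega$ with
\[
 \{x\geq b\}\subset\Omega\subset\{x>-b\},\qquad
 Z:=\partial\Omega\subset\{|x|<b\},
\]
and a function $\psi\in C^\infty(Z)$ such that, on $Z$,
\begin{equation}\label{eq:bubble}
 H_Z+\partial_\nu\phi=h,\qquad
 R_Z^\psi\geq R_Y^\phi+h^2+2\partial_\nu h+|A_Z|^2.
\end{equation}
\end{lemm}

\begin{proof}
Let $W$ be a component of $\{|x|\leq b\}$, and let
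$\partial_\pm W=W\cap\{x=\pm b\}$.  If $\partial_+W$ is empty, leave $W$ out
of $\Omega$.  If only $\partial_-W$ is empty, include all of $W$.  Otherwise
use the minimizer of Theorem~A.  When $W$ is an interval, minimize instead
over subintervals starting at $\partial_+W$.  A minimum exists because the
derivative $(\partial_\nu\phi-h)e^\phi$ of the functional is negative near
$\partial_+W$ and positive near $\partial_-W$.

The first variation gives the first equation in \eqref{eq:bubble}.  The
second variation gives $\int_Z(|\nabla\xi|^2-P\xi^2)e^\phi\geq0$ for all
$\xi\in C^\infty(Z)$, where
\[
 P=\Ric_Y(\nu,\nu)+|A_Z|^2-\Hess_Y\phi(\nu,\nu)+\partial_\nu h.
\]
Taking a first eigenfunction on each component, we find $v>0$ with
$-\Delta_Zv-\langle\nabla_Z\phi,\nabla_Zv\rangle\geq Pv$.  If $\dim Z=0$,
then $P\leq0$ and we take $v=1$.  For $\psi=\phi+\log v$,
\[
 R_Z^\psi=R_Z^\phi
 -\frac2v\big(\Delta_Zv+\langle\nabla_Z\phi,\nabla_Zv\rangle\big)
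 +|\nabla_Z\log v|^2\geq R_Z^\phi+2P.
\]
Finally, the Gauss equation $R_Z+2\Ric_Y(\nu,\nu)=R_Y+H_Z^2-|A_Z|^2$ and the
identity
$\Delta_Y\phi=\Delta_Z\phi+\Hess_Y\phi(\nu,\nu)+H_Z\partial_\nu\phi$ give
\[
 R_Z^\phi+2P=R_Y^\phi+(H_Z+\partial_\nu\phi)^2+2\partial_\nu h+|A_Z|^2.
 \qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Changes of metric.}
Let $(M^n,g)$ be compact, with induced metric $\gamma$ on $\partial M$.  For
$\widehat g=e^{2w}g$,
\begin{equation}\label{eq:conformal}
 e^{2w}R_{\widehat g}=R_g-2m\Delta w-m(m-1)|\nabla w|^2,\qquad
 e^wH_{\widehat g}=H_g+m\,\partial_\nu w.
\end{equation}
For a symmetric $2$-tensor $k$, the derivatives of $R$ and $H$ along
$g+\eps k$ at $\eps=0$ are (see, for example, \cite{MT})
\begin{align*}
 \dot R&=\Div\Div k-\Delta\tr k-\langle\Ric,k\rangle,\\
 2\dot H&=\partial_\nu\tr k-(\Div k)(\nu)
 -\Div_\gamma\big(k(\nu,\cdot)|_{T\partial M}\big)-\langle A,k\rangle_\gamma.
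\end{align*}
Integrating by parts, we get for every $u\in C^\infty(M)$
\begin{equation}\label{eq:variation}
 \int_Mu\dot R+2\int_{\partial M}u\dot H
 =\int_M\langle\Hess u-(\Delta u)g-u\Ric,k\rangle
 +\int_{\partial M}\langle(\partial_\nu u)\gamma-uA,k\rangle_\gamma.
\end{equation}

\section{Dimension descent and scalar--mean comparison}\label{sec:comparison}

In this section, $(M^n,g)$ is compact and oriented, $\partial M\neq\varnothing$,
and $2\leq n\leq7$.  We write $e_1,\ldots,e_n$ for the standard basis of
$\R^n$.

\begin{lemm}\label{lem:descent}
Let $\phi\in C^\infty(M)$, and let $V,x:M\to\R^n$ be smooth maps with
$x_jV_j\geq0$ for every $j$.  Suppose that $\max_j|x_j|>1$ on $\partial M$
and that $x/|x|:\partial M\to\bS^{n-1}$ has nonzero degree.  Set
\[
 \cE=R_M^\phi+|V|^2-2|\md V|_{\tr},\qquad K=2\pi\sup_M|\md x|.
\]
Then at some point $p\in M$ one of the following holds:
\begin{enumerate}
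 \item[(i)] $p\in\supp x$ and $\cE\leq nK^2$;
 \item[(ii)] $p\notin\supp x$ and $\cE+\frac1m(V_n-\partial_v\phi)^2\leq0$
 for some unit vector $v\in T_pM$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Y_n$ be the double of $M$, and extend $g,\phi,V,x$ smoothly to $Y_n$ in
any way.  Set $\phi_n=\phi$.  For $j=n,\ldots,1$, suppose that a closed
oriented $j$-manifold $Y_j\subset Y_n$ and a function $\phi_j$ on it are
given.  By Sard's theorem, choose $b_j\in(\frac12,1)$ such that $\pm b_j$ are
regular values of $x_j|_{Y_j}$.  Put
\[
 h_j=V_j+\chi_j,\qquad \chi_j=K\tan\frac{\pi x_j}{2b_j}
 \qquad\text{on }\{|x_j|<b_j\}.
\]
Lemma~\ref{lem:bubble} gives a domain $\Omega_j\subset Y_j$ and a function
$\phi_{j-1}$ on $Y_{j-1}:=\partial\Omega_j$.  Let $\nu_j$ be the outward
normal of $\Omega_j$ in $Y_j$.  Note that $|x_i|<1$ on $Y_j$ for all $i>j$.

We claim that $Y_0$ meets $M$.  Fix a smooth function $\eta$ on $\R$ with
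$\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[1,\infty)$, and let
\[
 \omega_j=\md\eta(x_j)\wedge\cdots\wedge\md\eta(x_1),\qquad\omega_0=1,\qquad
 I_j=\int_{Y_j\cap M}\omega_j.
\]
The form $\omega_n$ is the pullback under $x$ of a form of integral $\pm1$
supported in the cube $[-1,1]^n$.  This cube misses $x(\partial M)$, so
$I_n=\pm\deg(x/|x|)\neq0$.  At a point of $Y_j\cap\partial M$ we have
$|x_i|>1$ for some $i\leq j$.  Near that point, $\omega_{j-1}=0$ if $i<j$,
and $\eta(x_j)=\mathbf 1_{\Omega_j}$ if $i=j$.  Hence the form
\[
 \mathbf 1_M\big(\eta(x_j)-\mathbf 1_{\Omega_j}\big)\,\omega_{j-1}
\]
on $Y_j$ is smooth except for a jump by $\mathbf 1_M\omega_{j-1}$ across
$Y_{j-1}$.  Away from $Y_{j-1}$, its exterior derivative is
$\mathbf 1_M\omega_j$.  Stokes' theorem on $\Omega_j$ and on its complement
gives $I_{j-1}=-I_j$.  Thus $I_0$, the signed number of points of
$Y_0\cap M$, is nonzero.

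Take $p\in Y_0\cap M$.  At $p$, the vectors $\nu_1,\ldots,\nu_n$ are
orthonormal.  Add the $n$ inequalities \eqref{eq:bubble} at $p$, keeping only
the second fundamental form of $Y_{n-1}$:
\begin{equation}\label{eq:sum}
 0=R_{Y_0}^{\phi_0}\geq
 R_M^\phi+\sum_{j=1}^n\big(h_j^2+2\partial_{\nu_j}h_j\big)+|A_{Y_{n-1}}|^2.
\end{equation}
By \eqref{eq:trace}, $\sum_j\partial_{\nu_j}V_j\geq-|\md V|_{\tr}$.  Since
$\chi_j$ has the sign of $x_j$, we have $h_j^2\geq V_j^2+\chi_j^2$.  The
choice of $K$ and $b_j>\frac12$ give $2|\nabla\chi_j|\leq K^2+\chi_j^2$.
Hence \eqref{eq:sum} implies $\cE(p)\leq nK^2$.  If $p\notin\supp x$, then
$h_j=V_j$ near $p$ for all $j$, and
\[
 |A_{Y_{n-1}}|^2\geq\tfrac1mH_{Y_{n-1}}^2
 =\tfrac1m(V_n-\partial_{\nu_n}\phi)^2.
\]
In this case \eqref{eq:sum} gives (ii).
\end{proof}

\begin{prop}\label{prop:comparison}
Let $N:\partial M\to\bS^{n-1}$ be smooth and let $a\in\bS^{n-1}$.  If
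\[
 R_g>-nm\quad\text{on }M,\qquad
 H_{\partial M}+m\langle N,a\rangle>|\md N|_{\tr}\quad\text{on }\partial M,
\]
then $\deg N=0$.
\end{prop}

\begin{proof}
Suppose that $\deg N\neq0$.  After a rotation, $a=e_n$.  Let
$t=\dist(\cdot,\partial M)$.

We may assume that $R_g>0$ along $\partial M$.  Indeed, take a smooth convex
function $\zeta$ on $[0,\infty)$ with $\zeta''(0)=n$ and $\zeta=0$ on
$[1,\infty)$, and let $w=-\eps^2\zeta(t/\eps)$.  As $\eps\to0$, the metric
$e^{2w}g$ tends to $g$ in $C^1$.  By \eqref{eq:conformal}, its scalar
curvature is $R_g+2m\zeta''(t/\eps)+O(\eps)$.  For small $\eps$ it therefore
satisfies both hypotheses, and its scalar curvature is positive along
$\partial M$.

Extend $N$ to a collar so that it is constant along the normal geodesics.
Since $-\Delta t=H_{\partial M}$ on $\partial M$, there are $\tau,\delta>0$
such that $t$ and $N$ are smooth on $\{t\leq2\tau\}$ and
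\begin{equation}\label{eq:collar}
 R_g>0,\qquad -\Delta t+mN_n-|\md N|_{\tr}\geq\delta
 \qquad\text{on }\{t\leq2\tau\}.
\end{equation}
For $\Lambda\geq2m$, let $\lambda$ be a smooth nonincreasing function on
$[0,\infty)$ that equals $\Lambda$ on $[0,\tau]$ and is supported in
$[0,2\tau)$.  Define
\[
 \phi=-\int_t^\infty\lambda(r)\,\md r,\qquad V=me_n+\lambda(t)N.
\]
These are smooth on $M$, with $\phi=0$ and $V=me_n$ on $\{t\geq2\tau\}$.  On
the collar, $\nabla\phi=\lambda\nabla t$ and
$\md V=\lambda'\,\md t\otimes N+\lambda\,\md N$.  Since $\lambda'\leq0$,
\begin{align*}
 R_M^\phi&=R_g-2\lambda'-2\lambda\Delta t-\lambda^2,\\
 |V|^2&=m^2+2m\lambda N_n+\lambda^2,\\
 -2|\md V|_{\tr}&\geq2\lambda'-2\lambda|\md N|_{\tr}.
\end{align*}
Adding these lines and using \eqref{eq:collar}, we obtain
\begin{equation}\label{eq:layer}
 \cE\geq R_g+m^2+2\lambda\big(-\Delta t+mN_n-|\md N|_{\tr}\big)
 >2\delta\lambda\qquad\text{on }\{t\leq2\tau\}.
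\end{equation}

Fix a smooth function $\sigma\geq0$, independent of $\Lambda$ and supported
in $[0,\tau)$, with $\sigma(0)=2n$.  Set
\[
 x=\sigma(t)\frac V\Lambda=\sigma(t)\Big(N+\frac m\Lambda e_n\Big).
\]
Then $x_jV_j\geq0$.  On $\partial M$ we have $|x|\geq n$, so
$\max_j|x_j|>1$, and $x/|x|$ is homotopic to $N$.  Thus
Lemma~\ref{lem:descent} applies.  The constant $K$ is bounded independently
of $\Lambda$, so we can choose $\Lambda$ with $2\delta\Lambda>nK^2$.

Since $\lambda=\Lambda$ on $\supp x$, \eqref{eq:layer} excludes (i).  It also
excludes (ii) on $\{t\leq2\tau\}$.  On $\{t>2\tau\}$, (ii) reads
$R_g+m^2+m\leq0$, contrary to $R_g>-nm$.
\end{proof}

\begin{rema}
If the term $me_n$ is omitted from $V$, the same proof shows that $R_g>0$ and
$H_{\partial M}>|\md N|_{\tr}$ force $\deg N=0$.  This is the Euclidean
comparison theorem behind \cite{WWZ,WWXZ}, here for $n\leq7$.
\end{rema}

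\section{Static potentials and rigidity}\label{sec:rigidity}

Assume now the hypotheses of Theorem~\ref{thm:main}, and write
\[
 c=\cosh\rho,\qquad s=\sinh\rho,\qquad F=f/s:\partial M\to\bS^{n-1}.
\]
Fix $a\in\bS^{n-1}$, and decompose $y\in\bS^{n-1}$ as $y=y^\perp+y_aa$ with
$y_a=\langle y,a\rangle$.  The Lorentz boost
$(1,y)\mapsto\big(c-sy_a,\ y^\perp+(cy_a-s)a\big)$ of the light cone induces
the M\"obius transformation
\[
 \Phi(y)=\frac{y^\perp+(cy_a-s)a}{c-sy_a}
\]
of $\bS^{n-1}$.  It has degree one, and its differential multiplies lengths
by $(c-sy_a)^{-1}$.  Put $N=\Phi\circ F$ and $q=\langle N,a\rangle$.  Then
$\deg N\neq0$ and
\begin{equation}\label{eq:q}
 q=\frac{cF_a-s}{c-sF_a},\qquad \coth\rho+q=\frac1{s(c-sF_a)}>0.
\end{equation}
Consequently $|\md N|_{\tr}=(\coth\rho+q)|\md f|_{\tr}$ with respect to any
metric on $\partial M$.  For a metric $g'$ on $M$, define
\[
 \cS(g')=R_{g'}+nm,\qquad
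 \cB(g')=H_{g'}+mq-(\coth\rho+q)|\md f|_{\tr,g'}.
\]
By Proposition~\ref{prop:comparison}, there is no metric for which both
$\cS$ and $\cB$ are everywhere positive.  On the other hand, $\cS(g)\geq0$
and
\begin{equation}\label{eq:B}
 \cB(g)=(H_{\partial M}-m\coth\rho)+(\coth\rho+q)(m-|\md f|_{\tr})\geq0.
\end{equation}

\begin{lemm}\label{lem:potential}
There is a smooth function $u>0$ on $M$ with
\begin{equation}\label{eq:u}
 \Delta u=nu\quad\text{on }M,\qquad
 \partial_\nu u+qu=0\quad\text{on }\partial M,
\end{equation}
and with the following property.  Suppose that a smooth symmetric $2$-tensor
$k$ and functions $\alpha\in C^\infty(M)$, $\beta\in C^\infty(\partial M)$
satisfy
\begin{equation}\label{eq:admissible}
 \cS(g+\eps k)\geq2\eps\alpha-O(\eps^2),\qquad
 \cB(g+\eps k)\geq\eps\beta-O(\eps^2)
\end{equation}
uniformly as $\eps\downarrow0$.  Then
$\int_Mu\alpha+\int_{\partial M}u\beta\leq0$.
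\end{lemm}

\begin{proof}
Assume \eqref{eq:admissible}.  For $w\in C^\infty(M)$ and
$g_\eps=e^{2\eps w}(g+\eps k)$, formula \eqref{eq:conformal} gives
\begin{align*}
 e^{2\eps w}\cS(g_\eps)&\geq2\eps\big(\alpha+m(-\Delta w+nw)\big)-O(\eps^2),\\
 e^{\eps w}\cB(g_\eps)&\geq\eps\big(\beta+m(\partial_\nu w+qw)\big)-O(\eps^2).
\end{align*}
Hence no $w$ satisfies both
\begin{equation}\label{eq:forbidden}
 \alpha+m(-\Delta w+nw)>0\ \text{ on }M,\qquad
 \beta+m(\partial_\nu w+qw)>0\ \text{ on }\partial M.
\end{equation}

Let $\kappa$ be the minimum of
\[
 \int_M\big(|\nabla w|^2+nw^2\big)+\int_{\partial M}qw^2
 \qquad\text{subject to}\qquad\int_Mw^2+\int_{\partial M}w^2=1.
\]
By the maximum principle and the Hopf lemma, the minimizer $u$ is unique up
to sign, and we may take $u>0$.  It satisfies $-\Delta u+nu=\kappa u$ and
$\partial_\nu u+qu=\kappa u$.  The choice $k=0$, $\alpha=\beta=0$ satisfies
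\eqref{eq:admissible}.  If $\kappa\neq0$, then $w=\kappa u$ satisfies
\eqref{eq:forbidden} for this choice, which is impossible.  So $\kappa=0$,
and $u$ spans the solution space of the self-adjoint problem \eqref{eq:u}.

Now let $k,\alpha,\beta$ be as in the statement, and define a constant $\ell$
by
\[
 \int_Mu(\alpha-\ell)+\int_{\partial M}u(\beta-\ell)=0.
\]
By the Fredholm alternative, there is a smooth $w$ for which both expressions
in \eqref{eq:forbidden} equal $\ell$.  Therefore $\ell\leq0$.
\end{proof}

\begin{lemm}\label{lem:static}
The map $f$ is a local isometry, and $\Hess u=ug$.  After $u$ is multiplied
by a positive constant,
\begin{equation}\label{eq:cauchy}
 u=c-sF_a,\qquad\partial_\nu u=s-cF_a\qquad\text{on }\partial M.
\end{equation}
\end{lemm}

\begin{proof}
Apply Lemma~\ref{lem:potential} with $k=0$, $\alpha=\cS(g)/2$, and any smooth
$\beta$ with $0\leq\beta\leq\cB(g)$.  Since $\cB(g)$ is continuous, this
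gives $\cS(g)=0$ and $\cB(g)=0$.  By \eqref{eq:B}, all $m$ singular values of
$\md f$ equal one.  So $f$ is a local isometry.

For an arbitrary $k$ we now have
$|\md f|_{\tr,g+\eps k}=m-\frac\eps2\tr_\gamma k+O(\eps^2)$.  Thus
\eqref{eq:admissible} holds with $\alpha=\frac12\dot R$ and
$\beta=\dot H+\frac12(\coth\rho+q)\tr_\gamma k$.  Apply
Lemma~\ref{lem:potential} to $k$ and to $-k$, and use \eqref{eq:variation}
and \eqref{eq:u}.  The result is
\[
 \int_M\langle\Hess u-nug-u\Ric,k\rangle
 +\int_{\partial M}u\,\langle(\coth\rho)\gamma-A,k\rangle_\gamma=0.
\]
Since $k$ is arbitrary,
\[
 \Hess u=u(g+T),\quad\text{where }T=\Ric+mg,
 \qquad\text{and}\qquad A=(\coth\rho)\gamma.
\]

As $R_g=-nm$, the tensor $T$ is trace-free and divergence-free.  Along
$\partial M$, the Codazzi equation gives $T(\nu,v)=0$ for tangential $v$.
The Gauss equation gives
\[
 2\Ric(\nu,\nu)=R_g-R_\gamma+H^2-|A|^2
 =-nm-\frac{m(m-1)}{s^2}+m(m-1)\frac{c^2}{s^2}=-2m,
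\]
so $T(\nu,\nu)=0$ as well.  Hence
\[
 \int_Mu|T|^2=\int_M\langle T,\Hess u\rangle
 =\int_{\partial M}T(\nu,\nabla u)=0,
\]
and $\Hess u=ug$.

Finally, for $v$ tangent to $\partial M$,
\[
 0=\Hess u(v,\nu)=\partial_v\big(\partial_\nu u-(\coth\rho)u\big)
 =-\partial_v\big((\coth\rho+q)u\big).
\]
Since $\partial M$ is connected, \eqref{eq:q} shows that $u|_{\partial M}$ is
a constant multiple of $c-sF_a$.  Normalize this constant to one.  Then
$\partial_\nu u=-qu=s-cF_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $a\in\bS^{n-1}$, let $u_a$ be the normalized function of
Lemma~\ref{lem:static}.  Define a map $X=(X_0,\ldots,X_n)$ from $M$ to
Minkowski space $\R^{1,n}$ by
\[
 X_0=\tfrac12(u_{e_1}+u_{-e_1}),\qquad
 X_i=\tfrac12(u_{-e_i}-u_{e_i})\quad(1\leq i\leq n).
\]
Then $\Hess X_i=X_ig$ for $0\leq i\leq n$, and \eqref{eq:cauchy} gives
\begin{equation}\label{eq:X}
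 X=(c,sF)=(c,f),\qquad\partial_\nu X=(s,cF)\qquad\text{on }\partial M.
\end{equation}

For an orthonormal basis $v_1,\ldots,v_n$ at a point of $M$, let $J$ be the
square matrix with columns $X,\partial_{v_1}X,\ldots,\partial_{v_n}X$.  Let
$D=\operatorname{diag}(-1,1,\ldots,1)$.  The entries of $JDJ^{\mathsf T}$ are
\[
 \langle\nabla X_i,\nabla X_j\rangle-X_iX_j,
\]
and they are constant on $M$ by the Hessian equation.  At a boundary point we
have $J^{\mathsf T}DJ=D$, by \eqref{eq:X} and because $f$ is a local isometry.
This identity is equivalent to $JDJ^{\mathsf T}=D$, so it holds at every
point.  It says that $X$, whose component $X_0$ is positive, is a local
isometry into the hyperboloid
\[
 \bH^n=\{-y_0^2+y_1^2+\cdots+y_n^2=-1,\ y_0>0\}.
\]

Since $\Delta X_0=nX_0>0$, we have $X_0<c$ in the interior of $M$.  So $X$ is
a local isometry from $M$ to $\Ball=\bH^n\cap\{y_0\leq c\}$ that takes
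interior to interior and boundary to boundary.  As $M$ is compact, $X$ is a
covering map.  As $M$ is connected and $\Ball$ is simply connected, $X$ is an
isometry.  By \eqref{eq:X}, $\widetilde f=X$ restricts to $f$ on
$\partial M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
If the inequality fails, there is $\rho>0$ with $\sinh\rho<\Rad(\partial M)$
and $H_{\partial M}>m\coth\rho$.  Then some map
$\partial M\to\bS^{n-1}(\sinh\rho)$ of nonzero degree has Lipschitz constant
less than one, and by mollification we may take it smooth.
Theorem~\ref{thm:main} gives $H_{\partial M}=m\coth\rho$, a contradiction.
\end{proof}

\end{document}
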